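# Exact results on the nucleation of bent vortices in elongated Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the absolute minima of the three-dimensional Gross-Pitaevskii energy in a rotating cigar-shaped trap, where García-Ripoll and Pérez-García found numerically that the first vortex is bent. We prove that if $\lambda=\omega_z/\omega_\perp$ is below a universal constant and the coupling $g$ exceeds a constant times $\sqrt\lambda$, no straight vortex is a ground state at any rotation speed. The condition on $g$ is optimal up to the constant. For fixed $g$ and $\lambda\to0$ we also derive (i) a two-term expansion of the critical frequency, (ii) the jump and subsequent growth of the angular momentum, and (iii) the position and width of the two bends of the vortex line.

---

The stirring experiment of Madison *et al.* [1] produced vortices in a very elongated condensate. To interpret it, García-Ripoll and Pérez-García minimized the Gross-Pitaevskii (GP) energy numerically [2]. They found that at a critical frequency $\Omega_1$ the ground state loses its axial symmetry and acquires a bent vortex, whose angular momentum is less than one and grows continuously. They later asked for an analytic description of this state [3]. Bent lines were observed in Ref. [4].

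Most of the later theory concerns the Thomas-Fermi regime. Bending was traced to the anomalous modes of the straight vortex [5], and an energy for the line alone was derived [6]. For that reduced energy Aftalion and Jerrard proved that the first vortex is bent if $\lambda<\sqrt{2/13}$ and straight if $\lambda\ge1$ [7]. The link with the GP functional is known for $g\to\infty$ in a fixed trap [8,9]. Modugno, Pricoupenko and Castin explained bending by viewing the cloud as a stack of two-dimensional slices, and saw no straight vortex at any speed in their simulations of a long trap [10]; see also Ref. [11]. For the full functional, Seiringer proved symmetry breaking at fixed $\Omega$ and large $g$, which is far above $\Omega_1$ [12].

To our knowledge three points have remained open for the GP ground state itself: (i) a proof that the symmetry breaks already at $\Omega_1$ for finite coupling, (ii) the range of couplings for which no straight vortex ever appears, and (iii) controlled formulas for the transition. In this letter we address them for long, axially symmetric traps.

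*The model.-* In transverse oscillator units, with $w=x+iy=re^{i\theta}$ and $L=-i\partial_\theta$, ground states minimize

$$E_\Omega[\psi]=\int\bar\psi(H-\Omega L)\psi+\frac g2\int|\psi|^4,\qquad \int|\psi|^2=1. \tag{1}$$

Here $H=h-\frac12\partial_z^2+\frac12\lambda^2z^2$, $h=-\frac12\Delta_\perp+\frac12r^2$, $g=4\pi Na_S/a_\perp>0$, $\lambda\le1$ and $0\le\Omega<1$. We write $\kappa=1-\Omega$ and ignore constant phases. Ground states exist, are smooth and decay rapidly, and at $\Omega=0$ there is only one, $\eta>0$ [12]. By concavity in $\Omega$, $\eta$ is a ground state exactly on an interval $[0,\Omega_1]$. A *straight vortex* is an eigenfunction of $L$ with eigenvalue $m\ne0$.

The operator $K=h-L-1$ has spectrum $0,2,4,\dots$. Its kernel, the lowest Landau level (LLL), is spanned by $\phi_k=w^ke^{-r^2/2}/\sqrt{\pi k!}$. The letters $c,C$ denote positive constants independent of $g,\lambda,\Omega$. We shall often use that planar densities obey

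$$\int\rho^2\ \ge\ \frac{4\,(\int\rho)^3}{9\pi\int r^2\rho}, \tag{2}$$

the optimizer being an inverted parabola.

*Ground states.-* Our first result is uniform in the coupling and in the rotation speed.

**Result 1.** There are universal constants $\lambda_0,C_0,c_0>0$ with the following properties.

(a) If $\lambda\le\lambda_0$ and $g\ge C_0\sqrt\lambda$, no straight vortex is a ground state for any $\Omega$. Hence every ground state with $\Omega_1<\Omega<1$ breaks the axial symmetry.

(b) If $g\le c_0\sqrt\lambda$, there is an $\Omega$ at which every ground state is a straight vortex with $m=1$.

The second result describes the asymmetric state. Define

$$\nu=\Big(\frac{3g\lambda}{8\sqrt2\,\pi}\Big)^{2/3},\qquad \varepsilon=\frac\lambda{2\nu},\qquad s=\frac{\lambda z}{\sqrt{2\nu}},\qquad \Omega=1-\beta\nu. \tag{3}$$

The cloud at rest fills $|s|<1$, and $\varepsilon$ is the healing length in these units. Let $\beta_1=1-1/\sqrt2$ and $\mu_c=\beta/\beta_1$. For $\beta\le\beta_1$ define $s_*\ge0$, $\mu_*=\mu_c+s_*^2$ and $L_*$ by

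$$\mu_*^{3/2}+s_*^3+\tfrac3{\sqrt2}\beta s_*=1,\qquad L_*(\beta)=2s_*^3+3(1+\sqrt2)\beta s_*. \tag{4}$$

**Result 2.** Let $\lambda\to0$ with $g$ fixed, or more generally with $\lambda^{1/2}\ll g\ll\lambda^{-1/4}$, so that $\nu\ll\varepsilon\ll1$. There is a universal number $0<\sigma<0.71$, defined below, for which the following holds.

(a) The critical frequency is

$$\Omega_1=1-\beta_1\nu\,\big[1-\sqrt{2\sigma\varepsilon}+o(\sqrt\varepsilon)\big]. \tag{5}$$

(b) Uniformly over all ground states with $\Omega_1<\Omega\le1-\nu/6$,

$$\langle L\rangle=L_*(\beta)+o(\sqrt\varepsilon). \tag{6}$$

In particular, $\langle L\rangle$ jumps at $\Omega_1$ by $3(1+\sqrt2)\sqrt{\sigma\varepsilon}\,[1+o(1)]$.

(c) Fix any radius $R_0>1$ and any small $d>0$. There is $T$ such that, for small $\lambda$, each of these ground states has two *bends*. These are intervals of $s$ of length at most $T\varepsilon$, lying within $d$ of $-s_*$ and of $s_*$. Every section between the bends has exactly one zero in $r\le R_0$, of unit charge and located in $r<d$. Sections beyond the bends with $|s|\le\sqrt{\mu_*}-d$ have no zero in $r\le R_0$.

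Thus a single line follows the axis and leaves the cloud sideways, within a few healing lengths, at $s\simeq\pm s_*$. Over the stated range $L_*$ grows from $0$ to about $0.8$. We now prove these statements.

*Straight vortices in elongated traps.-* Suppose that $\psi=f(r,z)e^{im\theta}$, $m\neq0$, is a ground state. Then $m\ge1$ and we may take $f\ge0$. Writing the chemical potential as $1+m\kappa+A$,

$$\big(K_m-\tfrac12\partial_z^2+\tfrac12\lambda^2z^2+gf^2\big)f=Af,\qquad K_m=-\tfrac12\Delta_r+\tfrac12(m/r-r)^2-1\ge0,$$

so that $A>\lambda/2$. In each section let $n=\int f^2$, $X=\int fK_mf$ and $Y=g\int f^4$. Multiplying by $f$ gives

$$\tfrac14n''=\tfrac12\int f_z^2+(\tfrac12\lambda^2z^2-A)n+X+Y. \tag{7}$$

Since $\int r^2f^2\le2X+2(m+1)n$, Eq. (2) yields

$$gn^3\le CY(X+mn). \tag{8}$$

Hence $X+Y\le bn$ implies $gn\le Cb(b+m)$. At the maximum of $n$, Eq. (7) allows $b=A$, so everywhere

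$$gn\le CA(A+m). \tag{9}$$

A real, axially symmetric $\chi$ is orthogonal to $\psi$ and has $\int\bar\psi^2\chi^2=0$. Positivity of the second variation therefore reads

$$\int\chi\,(H-1-A+2gf^2)\,\chi\ \ge\ m\kappa\int\chi^2. \tag{10}$$

We reach a contradiction in four steps.

(i) *The charge is bounded.* We begin by filling the core, as in Ref. [12]. The maximum principle gives $gf^2\le A+1$. For $r<r_c=m/(2\sqrt{A+m+1})$ we have $-\Delta f+m^2f/(4r^2)\le0$, and comparison with $r^{m/2}$ gives $gf^2\le(A+1)(r/r_c)^m$. A bump $\chi$ supported in $|z|<1$, $r<\min(1,r_c/2)$ turns (10) into

$$(A+1)(1-2^{1-m})\le C(1+A/m^2).$$

Thus $A\le C$ if $m$ is large.

Next take $\chi=\sqrt n\,\phi_0$. Using $(\sqrt n)'^2\le\int f_z^2$ and the integral of (7), Eq. (10) gives

$$\int(X+Y)\,dz\le2g\int n\Big(\int f^2\phi_0^2\Big)dz.$$

Treating $r^2\le m/2$ and $r^2>m/2$ separately, we find $\phi_0^2\le Cm^{-2}[1+(m/r-r)^2]$. The integrand on the right is then at most $Cgn(X+n)/m^2$. Where $X>n$ this is at most $CX/m$ by (9), and where $X\le n$ it is at most $CY/m$ by (8). Hence $m\le C$.

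(ii) *The tips require fast rotation.* Assume $\lambda^2A\le1$, and put $b=(\lambda^2A)^{-1/6}\ge1$ and $z_0=\sqrt{2A}/\lambda$. Let $0\le\zeta\le1$ be a smooth cutoff on $(z_0,z_0+3b)$, equal to one on the middle third. Multiplying (7) by $\zeta^6$,

$$\int\zeta^6(X+Y)\le C_1b^{-2}\int\zeta^4n.$$

Points where $X+Y>2C_1n/(\zeta b)^2$ contribute at most half of the left side. At the other points (8) gives $g\zeta^4n\le Cb^{-2}$. So the integral of $gY$ over the middle third is at most $Cb^{-3}$.

Take for $\chi$ the product of $\phi_0$ and half a sine wave on that third. Since $g\int f^2\phi_0^2\le C\sqrt{gY}$, Eq. (10) gives

$$\kappa\le C(b^{-2}+\lambda^2z_0b+\lambda^2b^2)\le C(\lambda^2A)^{1/3}. \tag{11}$$

The final bound is trivial if $\lambda^2A>1$.

(iii) *Fast rotation favors other states.* Let $\Phi=M^{-1/2}\sum_{k<M}e^{i\theta_k}\phi_k$. Averaging over the phases and using $\sum|\phi_k|^2\le1/\pi$ shows that some choice has $\int|\Phi|^4\le2/(\pi M)$. (Multiplying $\Phi$ by the axial Gaussian shows, incidentally, that $\Omega_1<1$.) Comparing $\psi$ with $\sqrt n\,\Phi$,

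$$\kappa M\ge\tfrac12\int(X+Y)-\frac{g}{\pi M}\int n^2.$$

Equations (8) and (9) imply $gn^2\le C(1+A)(X+Y)$. Also $\int z^2n\le2A/\lambda^2$, which implies $\int n^2\ge c\lambda/\sqrt A$. Choosing $M$ of order $C(1+A)$ we get

$$\kappa\ge c\,g\lambda\,A^{-1/2}(1+A)^{-2}. \tag{12}$$

Now $A\le2(E_\Omega[\psi]-1-m\kappa)$, and we bound this energy with a dilated $\phi_m$ times an axial Gaussian. We take transverse and axial widths $1$ and $(g\lambda)^{1/3}/\lambda$ if $g\lambda\le1$, and $(g\lambda)^{1/5}$ and $(g\lambda)^{1/5}/\lambda$ otherwise. For $g\ge\sqrt\lambda$ this gives $A\le C\alpha$, where $\alpha=\min\{(g\lambda)^{2/3},(g\lambda)^{2/5}\}$. Equations (11) and (12) become

$$c\,\alpha/(1+\alpha)\le\kappa\le C(\lambda^2\alpha)^{1/3}.$$

So either $g\le C\sqrt\lambda$ or $\alpha\ge c\lambda^{-2}$. If Result 1(a) were false, there would be counterexamples with $m$ fixed, $\lambda\to0$ and $g\lambda\to\infty$.

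(iv) *Very strong coupling.* Here we need only one-sided bounds involving the line energy of Refs. [6,7]. Let $R^2/2$ be the chemical potential of $\eta$, and put $\xi=(x,y,\lambda z)/R$ and $q=\sqrt{2g}\,\eta/R$. Then

$$-R^{-4}(\partial_1^2+\partial_2^2+\lambda^2\partial_3^2)q=(1-|\xi|^2-q^2)q.$$

Thus $q\le1$. Half of the norm lies in $|\xi|^2\le2$, so $R\to\infty$.

The comparison principle gives $q\le e^{2-|\xi|}$, and $q^2\to(1-|\xi|^2)_+$ uniformly. Indeed, for large $R$ and all $\lambda\le1$, the function $e^{2-|\xi|}$ is a supersolution in $|\xi|>2$. So is, in all space, any fixed smooth function that is constant far away and whose square exceeds $(1-|\xi|^2)_+$. Multiples of products of cosines on small cubes provide the subsolutions.

For normalized $\eta v$ we have the identity [13]

$$E_\Omega[\eta v]-E_0[\eta]=\int\Big[\tfrac12\eta^2|\nabla v|^2+\tfrac g2\eta^4(1-|v|^2)^2\Big]-\Omega\langle L\rangle. \tag{13}$$

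Put $\Lambda=\pi R^3\ln R/(g\lambda)$, which by normalization is asymptotic to $\frac{15}4R^{-2}\ln R$. With $\omega=15\Omega/(16\Lambda)$ and $p=1-\xi_3^2$, let

$$J(k,t)=\int_{-t}^t(k^2p-k\omega p^2)\,d\xi_3.$$

For the straight vortex $|\nabla v|\ge m|v|/r$. Minimizing over $|v|^2$, the integrand in (13) is at least $m^2\eta^2/(2r^2)-m^4/(8gr^4)$. Integration over $1/R<r<R/\ln R$, $|\xi_3|<1$ shows that (13) is at least $\Lambda[J(m,1)-o(1)]$.

As a competitor take $v\propto U(w-D(z))$, where

$$U(w)=(w/|w|)^k\min(1,R|w|),\qquad D=(|z|-tR/\lambda)_+,\qquad 0<t\le1.$$

Its energy is estimated as follows.

- The core holds a fraction $O(R^{-4})$ of the norm, so the quartic term is $O(R^{-2})$. So is the gradient term from $|w-D|>R$.
- In the disk $|w-D|<R$, a section with $|\xi_3|<t$ contributes at most $\pi k^2(2\ln R+C)$ times the maximum of $\eta^2$ on the disk. The other sections contribute at most twice that expression.
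- These other sections add up to $o(\Lambda)$. Those with $D<2R$ fill a length $4\lambda$ in $\xi_3$, and in the rest the disk lies in $|\xi|>1$.
- The phase winds $k$ times around the circles $r>D$ and not at all around the others, and the core changes $\langle L\rangle$ by $O(R^{-2})$. Hence $\langle L\rangle\to\frac{15}{16}k\int_{-t}^tp^2$.

Therefore (13) is at most $\Lambda[J(k,t)+o(1+\omega)]$. The choice $k=m+1$, $t=1$ shows that $\omega$ is bounded. We can then fix $t<1$ so that $m^2p-m\omega p^2\geq p/2$ for $t<|\xi_3|<1$. The competitor with $k=m$ now has lower energy than $\psi$. This proves Result 1(a).

*Transverse sections.-* For Result 2 we must know the best state of each section. Let $v$ be a normalized LLL function, with $\ell=\langle L\rangle$ and $I=2\pi\int|v|^4$. We claim that

$$I\ge1-\frac\ell2,\qquad I\ge\frac{7-2\ell}{10},\qquad I\ge\frac8{9(1+\ell)}, \tag{14}$$

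and that $\ell=1$, $I=\frac12$ only for $v=\phi_1$.

The first inequality is known [14,16]. The third is (2), because $\int r^2|v|^2=1+\ell$. The second shows that $\phi_1$ minimizes $I+t\ell$ on the explicit range $\frac15<t<\frac12$; this minimization problem was studied in Refs. [15,16]. Our proof follows the idea of linear programming bounds [17].

Expand $v(w_1)v(w_2)$ in the functions $\phi_l$ of $(w_1-w_2)/\sqrt2$, and let $p_l$ be their weights. Only even $l$ occur. Setting $w_1=w_2$ shows that $I=p_0$. If $a$ is the LLL lowering operator, then $\sum lp_l=\ell-|\langle a\rangle|^2$. The first inequality follows from $\delta_{l0}\ge1-l/2$.

Next, average the squared modulus of the Fourier transform of $|v|^2$ over wave vectors of length $2$. The result is $e^{-2}\sum p_l\mathsf L_l(2)$, with $\mathsf L_l$ the Laguerre polynomials, so this sum is nonnegative. We have $\mathsf L_l(2)=1,-1,\frac13,\frac{37}{45}$ for $l=0,2,4,6$, and $|\mathsf L_l(2)|\le e$ always. Hence

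$$10\,\delta_{l0}+2l-7\ge3\mathsf L_l(2)\qquad\text{for all even } l.$$

Summing with weights $p_l$ gives the second inequality.

If $\ell=1$ and $I=\frac12$, equality in the first bound forces $\langle a\rangle=0$ and $p_0=p_2=\frac12$. Then

$$1=\sum l(l-1)p_l=\ell^2+\tfrac12\|a^2v\|^2+\tfrac12|\langle a^2\rangle|^2,$$

so $a^2v=0$ and $v=\phi_1$.

From now on $v$ is not normalized and norms refer to one section. For a local chemical potential $\mu\le5\beta$ let

$$W_\mu(v)=\beta\langle v,Lv\rangle+\pi\|v\|_4^4-\mu\|v\|^2+P(\mu),\qquad P(\mu)=\max\{\tfrac12\mu_+^2,(\mu-\beta)_+^2\}. \tag{15}$$

Minimizing over the amplitude of $v$ gives $P-(\mu-\beta\ell)_+^2/(2I)$. For $\mu>0$ we distinguish two cases.

- If $0\le\ell\le1$, the subtracted term is at most $(\mu-\beta\ell)_+^2/(2-\ell)$. This is convex and nonconstant in $\ell$, so its maximum $P$ is attained only at endpoints.
- If $\ell>1$, then $(\mu-\beta\ell)_+\le(\mu-\beta)_+(5-\ell)_+/4$. Moreover $I>(5-\ell)_+^2/32$, by the second bound in (14) for $\ell\le2$ and by the third for $\ell\ge2$. The subtracted term is then smaller than $P$.

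Thus $W_\mu\ge0$. Up to a phase, its zeros are $\sqrt{\mu_+}\,\phi_0$ for $\mu\le\mu_c$ and $\sqrt{2(\mu-\beta)}\,\phi_1$ for $\mu\ge\mu_c$. We call these circles of states $\Gamma_0(\mu)$ and $\Gamma_1(\mu)$, and extend each as a constant past $\mu_c$.

By the third bound in (14), sublevel sets of $W_\mu$ have bounded $\|v\|$ and $\langle v,Lv\rangle$, so they are compact in $L^2$. The quartic term is continuous there because $\|v\|_\infty\le\|v\|/\sqrt\pi$. Along a sequence with $W\to0$ the remaining term $\langle v,Lv\rangle$ must then converge too. This gives, uniformly for the values of $\beta$ considered:

(A) For each $d>0$, if $W_\mu(v)$ is small enough, then either $\mu<\mu_c+d$ and $v$ is within $d$ of $\Gamma_0(\mu)$, or $\mu>\mu_c-d$ and $v$ is within $d$ of $\Gamma_1(\mu)$. Distances are in the norm $\langle v,(1+L)v\rangle^{1/2}$.

Write $W_c=W_{\mu_c}$. As in the theory of phase boundaries [18], we define the energy of a bend by

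$$\sigma_\beta=\inf\int\big(\|\dot v\|^2+W_c(v)\big)\,dt,$$

the infimum being over finite paths from $\Gamma_1$ to $\Gamma_0$. By scaling $\sigma_\beta=\sigma\mu_c^{3/2}$, which defines $\sigma$. It is positive by (A). At $\beta=\beta_1$ the path $\cos\vartheta\,\phi_0+2^{1/4}\sin\vartheta\,\phi_1$ has $W_c=(\sqrt2-1)\cos^2\vartheta\sin^2\vartheta$. Optimizing its parametrization,

$$\sigma\le\tfrac23(2^{3/4}-1)(\sqrt2-1)^{-1/2}<0.71.$$

*Energy of a bent vortex.-* Let $\frac16\le\beta\le\beta_1$ and $\delta=1-\beta/\beta_1$. Put $\psi=(2\pi\nu/g)^{1/2}u(w,s)$. Then $\int\|u\|^2ds=\frac43$ and $E_\Omega=1+\frac34\nu F$, with

$$F[u]=\int\Big[\varepsilon^2\|u'\|^2+s^2\|u\|^2+\langle u,(K/\nu+\beta L)u\rangle+\pi\|u\|_4^4\Big]ds. \tag{16}$$

Note that $K/\nu+\beta L=(1/\nu-\beta)K+\beta(h-1)$.

Set $\mu(s)=\mu_*-s^2$. The first equation in (4) says that $\int P'(\mu(s))\,ds=\frac43$, and it gives $\mu_*<5\beta$ for $\beta\ge\frac16$. Define

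$$F_*(\beta)=\tfrac43\mu_*-\int P(\mu(s))\,ds.$$

Direct computation gives $F_*'=\frac43L_*$, which is Lipschitz up to $\beta_1$. It also gives $L_*=3(1+1/\sqrt2)\delta+O(\delta^2)$ and $F_*=\frac45-\delta^2+O(\delta^3)$.

For an upper bound, put a zero of $W_{\mu(s)}$ in each section. Smooth the two edges over a width $\varepsilon$, at a cost $O(\varepsilon^2|\ln\varepsilon|)$. At $\pm s_*$ insert a nearly optimal path with $t=(|s|-s_*)/\varepsilon$, matching amplitudes by factors $1+O(\varepsilon)$. The norm is off by $O(\varepsilon)$. Restoring it changes $\int W$ by $O(\varepsilon^2)$, since $W$ is stationary outside these layers. The same construction without a vortex bounds the energy of $\eta$. Thus

$$F[\eta]\le\tfrac45+o(\varepsilon),\qquad \min F\le F_*(\beta)+2\sigma_\beta\varepsilon+o(\varepsilon)\quad\text{if }\delta\ge c\sqrt\varepsilon. \tag{17}$$

For a lower bound, let $u$ be a ground state or $\eta$. Its Lagrange multiplier satisfies $\mu_u\le\frac32F\le C$. At the maximum of $\|u(s)\|$ the GP equation gives

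$$\beta\langle u,(h-1)u\rangle+2\pi\|u\|_4^4\le\mu_u\|u\|^2,$$

so $\|u(s)\|\le C$ by (2). Kato's inequality gives $-\Delta|\psi|\le2(1+\nu\mu_u)|\psi|$, and therefore also $|u|\le C$.

Split $u=v+u_\perp$, with $v$ in the LLL. By convexity,

$$\pi\|u\|_4^4\ge\pi\|v\|_4^4-C\|v\|^3\|u_\perp\|\ge\pi\|v\|_4^4-\|u_\perp\|^2/\nu-C\nu\|v\|^6.$$

Since $K\ge2$ on $u_\perp$, we obtain

$$F[u]\ge F_*(\beta)+\mathcal C+\frac1{2\nu}\int\|u_\perp\|^2-C\nu,\qquad \mathcal C=\int\big[\varepsilon^2\|u'\|^2+W_{\mu(s)}(v)\big]ds. \tag{18}$$

We call $\mathcal C$ the cost. Taking $\beta=\beta_1$ shows that $F[\eta]=\frac45+o(\varepsilon)$.

For ground states, (17) and (18) give $\mathcal C\le C\varepsilon$. They also give $\sup_s\|u_\perp\|^4\le C\int\|u_\perp\|^2\int\|u'\|^2\le C\nu$. We shall need one more observation.

(B) Let $d$ be small. An interval on which the $L^2$ distance from $v(s)$ to $\Gamma_j(\mu(s))$ passes from $d/2$ to $d$ costs at least $c(d)\varepsilon$.

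Indeed, $W$ is bounded below there by (A), which suffices if the interval is longer than $\varepsilon$. If it is shorter, $\Gamma_j$ moves by $o(1)$, so $v$ moves by at least $d/4$ and the gradient term suffices.

*Critical frequency and shape of the line.-* The main step is to show that every ground state other than $\eta$ satisfies

$$F[u]\ge F_*(\beta)+2\sigma_\beta\varepsilon-o(\varepsilon). \tag{19}$$

We may argue along sequences on which $\beta$ converges. Fix a small $\tau>0$. By (A), the set $\{W_c\le\tau\}$ consists of two separated parts $N_0,N_1$, which shrink to $\Gamma_0(\mu_c),\Gamma_1(\mu_c)$ as $\tau\to0$. For $|s|$ within $\tau^2$ of $s_*$ we have $|W_{\mu(s)}-W_c|\le C\tau^2$.

Since $\mathcal C\to0$, every fixed interval contains points where $W_{\mu(s)}\to0$. So on both sides there are points with $\tau^2/2<|s|-s_*<\tau^2$ and $v\in N_0$. If $s_*\not\to0$, there are likewise points of $(-s_*,s_*)$, within $\tau^2$ of each end, with $v\in N_1$. If $s_*\to0$, suppose for now that $v\in N_1$ at some point with $|s|\le\tau^2/2$.

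In both cases we find two intervals with disjoint interiors, on each of which $v$ travels between $N_1$ and $N_0$ while $W_c>\tau$. These are the bends. On them $W_{\mu(s)}\ge(1-C\tau)W_c$, so their length is at most $C\varepsilon/\tau$. Joining their endpoints to the circles by straight segments adds an energy that vanishes with $\tau$. Each bend therefore costs at least $(\sigma_\beta-o_\tau(1))\varepsilon$, and (19) follows from (18).

There remains the case in which $\delta\to0$ and $v\notin N_1$ for $|s|\le\tau^2/2$. We show that then $u=\eta$. Repeat the derivation of (18) with $\mu=1-s^2$ and with $\frac12\mu_+^2$ in place of $P$. This replaces $F_*$ by $\frac45$, and $W_\mu$ by

$$W^0=W_\mu-(P-\tfrac12\mu_+^2).$$

The correction is $O(\delta)$ and vanishes unless $s^2<\delta$. For such $s$, if $v\notin N_0$ then $W^0\ge\tau/2$. If $v\in N_0$ then $\ell\le\frac12$, so $(\mu-\beta\ell)^2\le\mu^2(1-\ell/2)$ and (14) gives $W^0\ge0$.

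Thus $W^0\ge0$ everywhere, and (B) holds for $W^0$. Since $F[u]\le F[\eta]$, the corresponding cost is $o(\varepsilon)$. By (B), $u(s)$ tends uniformly in $s$ to $\sqrt{\mu_+}\,\phi_0$, up to an $s$-dependent phase. The convergence holds in $L^2$, and hence in $L^4$. It follows that $\frac43\mu_u=F+\pi\int\|u\|_4^4\to\frac43$.

Let $\chi$ be the part of $u$ with $L\ne0$, and write $\chi=\sum_{k\ge1}c_k(s)\phi_k+\chi_\perp$. Multiply the GP equation by $\bar\chi$ and integrate. The angular average of $u$ alone does not contribute to the cubic term. That term can therefore be linearized about the limit, with an error $o(1)\|\chi\|_4^2\le o(1)\langle\chi,h\chi\rangle$ in each section. Cross terms containing $\chi_\perp$ are absorbed by $K/\nu$. Using $2\pi\int\phi_0^2|\phi_k|^2=2^{-k}$ and dropping $\varepsilon^2\|\chi'\|^2$,

$$0\ge\int\Big[\sum_{k\ge1}\big(k\beta-\mu+2^{1-k}\mu_+\big)|c_k|^2+\beta\langle\chi_\perp,h\chi_\perp\rangle-o(1)\langle\chi,h\chi\rangle\Big]ds. \tag{20}$$

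Since $\mu\le1$ and $1-2^{1-k}\le k/4$, each coefficient is at least $k(\beta-\frac14)$. As $\beta\to\beta_1>\frac14$, we conclude that $\chi=0$, so $u=\eta$. This completes the proof of (19).

Result 2(a) follows. Fix a small $t>0$. At $\delta^2=(2\sigma-t)\varepsilon$ the bound (19) exceeds $F[\eta]$, so $\eta$ is the ground state. At $\delta^2=(2\sigma+t)\varepsilon$ the trial state in (17) lies below $F[\eta]$.

Now let $\Omega>\Omega_1$. Then $\delta\ge c\sqrt\varepsilon$, and by (17) the bound (19) is an equality. Keep $u$ fixed and replace $\beta$ by $\beta'=\beta\pm t\sqrt\varepsilon$, with $t$ small. Equation (18) still holds. So does the estimate on the bends, because $W$ changes there by $O(\sqrt\varepsilon)(1+W_c)$. Thus (19) holds at $\beta'$. Since $F$ is affine in $\beta$,

$$\tfrac43(\beta'-\beta)\langle L\rangle\ge F_*(\beta')-F_*(\beta)-o(\varepsilon).$$

Using both signs, $|\langle L\rangle-L_*(\beta)|\le Ct\sqrt\varepsilon+o(\sqrt\varepsilon)$. Letting $t\to0$ proves Result 2(b).

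Finally, the two bends use up all of $\mathcal C$ except $o_\tau(1)\varepsilon$. By (B), for small $\tau$ the sections stay as close as we wish to $\Gamma_1(\mu(s))$ between the bends, and to $\Gamma_0(\mu(s))$ beyond them. Over a unit length in $z$ a section changes by $O(\nu^{1/4})$ in $L^2$, since $\int\|u'\|^2\le C/\varepsilon$.

In the original variables $u$ is bounded and solves an elliptic equation with locally bounded coefficients. It is therefore locally bounded in $C^{1,1/2}$, and by interpolation closeness in $L^2$ implies closeness in $C^1$ on $r\le R_0$. The function $\phi_1$ has one nondegenerate zero, at the origin, and $\phi_0$ has none. This proves Result 2(c).

*Role of weak interactions.-* To prove Result 1(b), consider any sequence with $g/\sqrt\lambda\to0$. Let $\gamma=g\sqrt\lambda/[2(2\pi)^{3/2}]\ll\lambda$ and choose $\kappa=\gamma/3$. Rescale $z$ by $\sqrt\lambda$, and let $N_z$ count the axial quanta. Then

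$$\frac{E_\Omega-1-\lambda/2}{\gamma}=\frac{\langle K+\lambda N_z\rangle}\gamma+\frac{\langle L\rangle}3+(2\pi)^{3/2}\int|\psi|^4.$$

The product of $\phi_1$ and the axial Gaussian gives $\frac56$. Ground states are therefore bounded in the oscillator energy norm. Along subsequences they converge in $L^2\cap L^4$ to an LLL state times the Gaussian, with $\ell/3+I\le\frac56$. By (14) that state is $\phi_1$, and the scaled multiplier tends to $\frac43$.

We argue as for (20), now with $\chi$ the part of $\psi$ having $L\ne1$. Components with $K+N_z>0$ carry a diverging coefficient. On the others the limiting quadratic form is

$$\sum_{k\ne1}\Big[\frac{k-4}3+(k+1)2^{1-k}\Big]|c_k|^2+\sqrt2\,\mathrm{Re}\,(c_0c_2).$$

The coefficients for $k=0,2$ are $\frac23$ and $\frac56$, and $4\cdot\frac23\cdot\frac56>2$. Those for $k\ge3$ are positive and grow linearly. The form is coercive, so eventually $\chi=0$ and the ground state is a straight vortex.

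*Discussion and conclusions.-* We have proved the symmetry breaking found in Ref. [2] for the full GP functional in sufficiently long traps. It holds at every speed above $\Omega_1$, and for all couplings from $g\sim\sqrt\lambda$ to infinity. Below that scale the straight vortex returns.

At low line density the bent vortex is a state of phase coexistence. This makes the slice picture of Ref. [10] exact, provided the slices exchange atoms: the line density jumps by a factor $\sqrt2$ across each bend. As a result $1-\Omega_1\simeq0.293\,\nu$, whereas the two-dimensional threshold [19] for the central slice at fixed atom number would give $0.25\,\nu$. The energy of the two bends makes the transition weakly discontinuous. At fixed $g$ the jump of $\langle L\rangle$ vanishes only as $\lambda^{1/6}$, and is followed by the continuous growth (6).

These results have limits. We have not evaluated $\lambda_0$, $C_0$ or $c_0$. Result 2 needs $\nu\ll1$, so it gives no quantitative prediction for the experiment of Ref. [1]. We have only bounded $\sigma$, and we have not determined the line inside a bend or excluded further zeros in the dilute outskirts of the cloud.
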